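\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{^{\mathsf T}}

\title{Global Minimality and Rigidity of the Constraint Map Vortex\\
by a Single Null Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$ and $0<a<1$, the radial vortex is the only solution of
\[
\min\left\{\int_{\B_1}|Du|^2:\
u\in W^{1,2}(\B_1;\R^n),\quad
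u=x\ \text{on }\partial\B_1,\quad |u|\ge a\right\}.
\]
This is due to Figalli, Guerra, Kim, and Shahgholian for $n\ge7$, and to Deng,
Li, Liu, and Ma for $3\le n\le6$. We give a short elementary proof that treats
all dimensions at once. After a radial change of the target variable, a
classical quadratic null Lagrangian bounds the energy density from below, with
equality on the vortex. A second use of the same null Lagrangian gives
uniqueness.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Constraint maps arise when the Dirichlet energy
\[
 E(u)=\int_{\B_1}|Du|^2\dd x
\]
is minimized among vector-valued maps whose values must avoid an obstacle. They
can have both point singularities and free boundaries; see \cite{FGKSreview} for
a survey. The basic example with both features has a ball as obstacle and the
identity as boundary datum. With $\B_1$ the unit ball of $\R^n$, $n\ge3$, and
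$0<a<1$, the admissible class is
\[
 \cA_a=\bigl\{u\in W^{1,2}(\B_1;\R^n):
 u=x\text{ on }\partial\B_1,\ |u|\ge a\text{ a.e.}\bigr\}.
\]
It contains an explicit radial map $u_{a,n}(x)=w(|x|)\,x/|x|$, the vortex, which
touches the obstacle on a smaller ball and is harmonic outside that ball.

Figalli, Guerra, Kim, and Shahgholian used Hardy's inequality to show that the
vortex is the unique minimizer for $n\ge7$, and left the lower dimensions open
\cite[Proposition~3.1 and Problem~7.8]{FGKSreview}. Deng, Li, Liu, and Ma
\cite{DLLM} settled the cases $3\le n\le6$. They first solve a limiting problem
on $\R^n$, using partial regularity, tangent maps, and a sharp density bound at
a singular point. A differential inequality in $a$ then determines the minimum
energy. Uniqueness follows from unique continuation and the corresponding
theorem for sphere-valued maps.

We prove both results by a direct comparison at fixed $a$.

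\begin{theorem}\label{thm:main}
For all $n\ge3$, $0<a<1$, and $u\in\cA_a$, the vortex \eqref{eq:radial-map}
satisfies $E(u_{a,n})\le E(u)$, with equality only if $u=u_{a,n}$ almost
everywhere.
\end{theorem}

The closest earlier argument is Lin's proof \cite{Lin1987} that $x/|x|$
minimizes $E$ among $\Sph^{n-1}$-valued maps, a result obtained for $n=3$ by
Brezis, Coron, and Lieb \cite{BCL1986}. Lin uses the null Lagrangian
\begin{equation}\label{eq:Q}
 Q(F)=(\tr F)^2-\tr(F^2)
\end{equation}
and the inequality $Q(D\omega)\le(n-2)|D\omega|^2$ for unit vector fields
$\omega$. Our pointwise inequality extends his to maps of variable modulus.
Null Lagrangians with coefficients that depend on the modulus of the map and are
fitted to a radial solution are familiar from the work of Iwaniec and Onninen on
annuli \cite{IO2012}. The idea of deriving the uniqueness of $x/|x|$ from the
equality condition $(\omega\cdot\nabla)\omega=0$ appears in Ou \cite{Ou1992};
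see also \cite[Section~3.1]{BL2026}, where it is combined with partial
regularity. We use this condition too, but through an integral identity that
holds in $W^{1,2}$.

Among related recent results, the radial symmetry of magnetic skyrmions is
proved by a null Lagrangian calibration in \cite{DMSS2026}. The minimality of
the Ginzburg--Landau vortex in a ball is proved in \cite{CLWY2026,IN2026} by a
different method, which relies on the minimality of the entire vortex.

Our proof has two steps.

\paragraph{The pointwise inequality.}
From the profile $w$ we build a radial map $\Phi:\R^n\to\R^n$ such that
\[
 |Du|^2\ge Q\bigl(D(\Phi\circ u)\bigr)\qquad\text{a.e., for every }u\in\cA_a,
\]
with equality for $u=u_{a,n}$. This is checked by completing a square. The
integral of the right side is the same for all $u\in\cA_a$, so the vortex is a
minimizer.

\paragraph{Rigidity.}
For a minimizer $u$, let $z(x)$ be the component of $x$ orthogonal to $u(x)$.
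The equality conditions give $Q(Dz)\ge0$, while $\int Q(Dz)=0$ because $z$
vanishes on the boundary. This forces $z=0$, and then $u$ points in the
direction of $x$. Among such maps the problem is strictly convex.

\medskip
Only the calculus of Sobolev functions is needed. In particular, we use no
existence or regularity theorem for minimizers, and none of the results cited
above. Section~\ref{sec:preliminaries} describes the vortex and the null
Lagrangian. The two steps are carried out in Sections~\ref{sec:minimality}
and~\ref{sec:uniqueness}.

\section{Preliminaries}\label{sec:preliminaries}

Fix $n\ge3$ and $0<a<1$. We write $r=|x|$, $h(x)=x/|x|$, and
$(Du)_{ij}=\partial_ju_i$. Matrices carry the Frobenius norm, and boundary
values are traces. We use the chain rule for compositions with $C^1$ maps having
bounded derivative, and the product rule in $W^{1,2}\cap L^\infty$. Such
compositions and products commute with taking traces.

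The function $R\mapsto nR/(n-1+R^n)$ increases strictly from $0$ to $1$ on
$[0,1]$. Let $R\in(0,1)$ be the point where it equals $a$. The vortex is
\begin{equation}\label{eq:radial-map}
 u_{a,n}=w(r)\,h,\qquad
 w(r)=
 \begin{cases}
 a,&0<r\le R,\\[1mm]
 \dfrac{(n-1)r+R^nr^{1-n}}{n-1+R^n},&r\ge R.
 \end{cases}
\end{equation}
We use this formula for $w$ also when $r>1$. For $r\ge R$,
\[
 rw'(r)=\frac{(n-1)(r-R^nr^{1-n})}{n-1+R^n}.
\]
Hence $w$ is $C^1$, satisfies $0\le rw'\le w$, and maps $[R,\infty)$
homeomorphically onto $[a,\infty)$. Moreover,
\begin{equation}\label{eq:ode}
 w'>0\quad\text{and}\quad r(rw')'=(n-1)w-(n-2)rw'
 \qquad\text{for }r>R,
\end{equation}
since both $r$ and $r^{1-n}$ solve this linear equation. As $w(1)=1$ and
$h\in W^{1,2}(\B_1;\R^n)$ for $n\ge3$, we have $u_{a,n}\in\cA_a$.

We need two facts about the quadratic form \eqref{eq:Q}. The first is its
classical null Lagrangian property.

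\begin{lemma}\label{lem:null}
If $v\in W^{1,2}(\B_1;\R^n)$ and $v=\gamma x$ on $\partial\B_1$ for some
$\gamma\in\R$, then
\[
 \int_{\B_1}Q(Dv)\dd x=n(n-1)\gamma^2|\B_1|.
\]
\end{lemma}

\begin{proof}
Put $\zeta=v-\gamma x\in W_0^{1,2}(\B_1;\R^n)$. Then
\[
 Q(Dv)=n(n-1)\gamma^2+2(n-1)\gamma\operatorname{div}\zeta
 +\sum_{i,j}\bigl(\partial_i\zeta_i\,\partial_j\zeta_j
 -\partial_j\zeta_i\,\partial_i\zeta_j\bigr).
\]
The last two terms have integral zero. This follows by integration by parts if
$\zeta\in C_c^\infty$, and by density in general.
\end{proof}

The second fact is algebraic. Any $n\times n$ matrix can be written as
\begin{equation}\label{eq:block}
 F=\begin{pmatrix}\mu I_{n-1}+K&p\\ q\tp&\nu\end{pmatrix},
 \qquad \mu,\nu\in\R,\quad p,q\in\R^{n-1},\quad \tr K=0.
\end{equation}
Here $\tr F=(n-1)\mu+\nu$ and
$\tr(F^2)=(n-1)\mu^2+\tr(K^2)+2p\cdot q+\nu^2$. Thus
\begin{align}
 |F|^2&=(n-1)\mu^2+\nu^2+|K|^2+|p|^2+|q|^2,\label{eq:block-norm}\\
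 Q(F)&=(n-1)(n-2)\mu^2+2(n-1)\mu\nu-\tr(K^2)-2p\cdot q.\label{eq:block-Q}
\end{align}

\section{From a pointwise inequality to global minimality}\label{sec:minimality}

\subsection{The change of target variable}

Define continuous functions $t:[a,\infty)\to[0,1]$ and
$\phi:[a,\infty)\to(0,\infty)$ by
\begin{equation}\label{eq:t-phi}
 t\bigl(w(r)\bigr)=\frac{rw'(r)}{w(r)}\quad(r\ge R),
 \qquad
 \phi(\rho)=\rho\,\sqrt{\frac{n-1-t(\rho)^2}{(n-1)(n-2)}}.
\end{equation}
Both are smooth on $(a,\infty)$. Since $t(a)=0$, the first formula also holds
for $0<r<R$. For $r>R$, we differentiate the identity
$(n-1)(n-2)\phi(w)^2=(n-1)w^2-(rw')^2$ and use \eqref{eq:ode} to get
\[
 (n-1)(n-2)\phi(w)\phi'(w)\,w'
 =\bigl((n-1)w-r(rw')'\bigr)w'=(n-2)r(w')^2.
\]
Dividing by $(n-2)w'$ gives $(n-1)\phi(\rho)\phi'(\rho)=\rho\,t(\rho)$ for
$\rho>a$. In particular, $\phi'(\rho)\to0$ as $\rho\downarrow a$, so
$\phi\in C^1([a,\infty))$. With $\tau=\phi(\rho)/\rho$ and
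$\lambda=\phi'(\rho)$, we therefore have
\begin{equation}\label{eq:relations}
 (n-1)(n-2)\tau^2=n-1-t^2,\qquad (n-1)\tau\lambda=t
 \qquad\text{for all }\rho\ge a.
\end{equation}
Because $0\le t\le1$ and $n\ge3$, these relations imply
$\frac1{n-1}\le\tau^2\le1$ and $0\le\lambda\le1$.

Extend $\phi$ to a $C^1$ function on $[0,\infty)$ that vanishes near $0$, and
set
\[
 \Phi(y)=\phi(|y|)\frac{y}{|y|},\qquad\Phi(0)=0.
\]
For $|y|=\rho\ge a$, the differential $D\Phi(y)$ is multiplication by $\tau$ on
$y^\perp$ and by $\lambda$ on $\R y$. Hence $\Phi$ is a $C^1$ map of $\R^n$ with
bounded derivative.

\subsection{The energy comparison}

Let $u\in\cA_a$, and put $\rho=|u|$ and $\omega=u/|u|$. At almost every point
$x$, choose an orthonormal basis of $\R^n$ whose last vector is $\omega(x)$.
Using this basis in both the domain and the target, write $F=Du(x)$ in the form
\eqref{eq:block}. The basis serves only for pointwise computations. The
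quantities $|F|^2$ and $Q(F)$ do not depend on it, so it need not be chosen
measurably. From now on $t$, $\tau$, and $\lambda$ are evaluated at $\rho(x)$.

\begin{proposition}\label{prop:pointwise}
For every $u\in\cA_a$,
\begin{equation}\label{eq:pointwise}
 |Du|^2\ge Q\bigl(D(\Phi\circ u)\bigr)\qquad\text{a.e. in }\B_1.
\end{equation}
Up to a null set, equality holds exactly where
\begin{equation}\label{eq:equality}
 \nu=t\mu,\qquad K\tp=-K,\qquad p=q=0.
\end{equation}
\end{proposition}

\begin{proof}
By the chain rule, $D(\Phi\circ u)$ is obtained from $Du$ by multiplying
$\mu,K,p$ by $\tau$ and $q,\nu$ by $\lambda$. So \eqref{eq:block-Q} and
\eqref{eq:relations} give
\[
 Q\bigl(D(\Phi\circ u)\bigr)
 =(n-1-t^2)\mu^2+2t\mu\nu-\tau^2\tr(K^2)-\frac{2t}{n-1}\,p\cdot q.
\]
Subtract this from \eqref{eq:block-norm} and use
$\tr(K^2)=\frac12|K+K\tp|^2-|K|^2$. The result is
\begin{equation}\label{eq:squares}
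 \begin{aligned}
 |Du|^2-Q\bigl(D(\Phi\circ u)\bigr)
 ={}&(\nu-t\mu)^2+(1-\tau^2)|K|^2+\frac{\tau^2}{2}|K+K\tp|^2\\
 &+\Bigl(|p|^2+|q|^2+\frac{2t}{n-1}\,p\cdot q\Bigr).
 \end{aligned}
\end{equation}
We have $0<\tau^2\le1$, and the last bracket is at least
$\frac12(|p|^2+|q|^2)$ because $0\le\frac{2t}{n-1}\le1$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:minimality}
Every $u\in\cA_a$ satisfies $E(u)\ge E(u_{a,n})$. If equality holds, then $u$
satisfies \eqref{eq:equality} almost everywhere.
\end{proposition}

\begin{proof}
On $\partial\B_1$ we have $\Phi\circ u=\phi(1)x$. By
Proposition~\ref{prop:pointwise} and Lemma~\ref{lem:null},
\[
 E(u)\ge\int_{\B_1}Q\bigl(D(\Phi\circ u)\bigr)\dd x=n(n-1)\phi(1)^2|\B_1|,
\]
with equality if and only if \eqref{eq:equality} holds almost everywhere. For
the vortex, $\omega=h$ and
\[
 Du_{a,n}=\frac wr\,(I-h\otimes h)+w'\,h\otimes h.
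\]
Thus $K=0$, $p=q=0$, $\mu=w/r$, and $\nu=w'=t\mu$ by \eqref{eq:t-phi}. So the
vortex attains the lower bound.
\end{proof}

\begin{remark}[The choice of $\phi$]
The two relations \eqref{eq:relations} say that the terms in $\mu$ and $\nu$ in
\eqref{eq:squares} form a square that vanishes on the vortex. They prescribe
both $\phi$ and $\phi'$, and they are compatible because $w$ solves
\eqref{eq:ode}. For maps with $|u|\equiv a$ we have $t=0$ and $\tau^2=1/(n-2)$,
and \eqref{eq:pointwise} reduces to Lin's inequality.
\end{remark}

\section{Rigidity and uniqueness}\label{sec:uniqueness}

We now apply Lemma~\ref{lem:null} a second time to find the direction of a
minimizer. Convexity then determines its modulus.

\begin{proposition}\label{prop:direction}
If $u\in\cA_a$ satisfies \eqref{eq:equality} almost everywhere, then
$u=|u|\,h$.
\end{proposition}

\begin{proof}
Since $|u|\ge a$, the map $\omega=u/|u|$ belongs to $W^{1,2}\cap L^\infty$ and
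equals $x$ on $\partial\B_1$. In the basis chosen above, the condition $p=0$
gives
\[
 D\omega=\frac1\rho(I-\omega\otimes\omega)Du
 =\frac1\rho\begin{pmatrix}\mu I_{n-1}+K&0\\0&0\end{pmatrix}.
\]
In particular, $(D\omega)\omega=0$. Set
\[
 s=x\cdot\omega,\qquad z=x-s\,\omega.
\]
Then $z\in W_0^{1,2}\cap L^\infty$, $z\cdot\omega=0$, and
\[
 Dz=I-sD\omega-\omega\otimes\nabla s.
\]
Since $\nabla s\cdot\omega=1+x\cdot(D\omega)\omega=1$, we have $(Dz)\omega=0$;
that is, the last column of $Dz$ vanishes. The term $\omega\otimes\nabla s$
affects only the last row. Hence
\[
 Dz=\begin{pmatrix}\widetilde\mu I_{n-1}+\widetilde K&0\\ {*}&0\end{pmatrix},
 \qquad
 \widetilde\mu=1-\frac{s\mu}{\rho},\qquad \widetilde K=-\frac s\rho K.
\]
The matrix $\widetilde K$ is antisymmetric, so
$\tr(\widetilde K^2)=-|\widetilde K|^2$, and \eqref{eq:block-Q} becomes
\[
 Q(Dz)=(n-1)(n-2)\widetilde\mu^2+|\widetilde K|^2.
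\]
By Lemma~\ref{lem:null} with $\gamma=0$, this nonnegative function has integral
zero. Therefore $\widetilde\mu=0$ and $\widetilde K=0$ almost everywhere. Only
the last row of $Dz$ remains, which means that every $\partial_jz$ is parallel
to $\omega$. Consequently $\partial_j|z|^2=2z\cdot\partial_jz=0$. As $|z|^2$ has
zero trace, $z=0$.

Thus $x=s\omega$, and so $\omega=fh$, where $f=\omega\cdot h$ takes only the
values $\pm1$. The function $f$ belongs to $W^{1,2}(\B_1)\cap L^\infty$, and
differentiating $f^2=1$ gives $\nabla f=0$. Its trace is $1$, so $f=1$ and
$\omega=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Proposition~\ref{prop:minimality}. Suppose that $u\in\cA_a$
and $E(u)=E(u_{a,n})$. By Propositions~\ref{prop:minimality}
and~\ref{prop:direction}, $u=\rho h$ with $\rho\ge a$. The midpoint
$\frac12(u+u_{a,n})=\frac12(\rho+w)h$ therefore belongs to $\cA_a$. Minimality
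and the parallelogram law give
\[
 E(u_{a,n})\le E\Bigl(\frac{u+u_{a,n}}2\Bigr)
 =E(u_{a,n})-\frac14E(u-u_{a,n}).
\]
Hence $D(u-u_{a,n})=0$. The two maps have the same trace, so $u=u_{a,n}$.
\end{proof}

\begin{remark}[The sphere-valued vortex]
The proof applies without change to $a=R=1$. It then shows that $x/|x|$ is the
unique minimizer among maps with $|u|\ge1$ and identity boundary values, and in
particular among sphere-valued maps, for every $n\ge3$.
\end{remark}

\end{document}
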